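\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\ff{{\mathbb F}}
\newcommand\pp{{\mathbb P}}
\newcommand\zz{{\mathbb Z}}
\newcommand\cB{{\mathcal B}}
\newcommand\cM{{\mathcal M}}
\newcommand\cR{{\mathcal R}}
\newcommand\cV{{\mathcal V}}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Rational function codes]
{Decoding radius and list size of rational function codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rational function codes are the nonlinear relatives of Reed--Solomon codes
obtained by evaluating quotients $f/u$ with $\deg f\le k$ and $\deg u\le m$.
Wu (2008) showed how to find all such quotients that pass through more than
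$\sqrt{(k+m)n}$ of $n$ given points. The corresponding bound for polynomials
was overcome in 2026 by Brakensiek, Chen, Putterman, Zhang and Zheng.

We show that $k+m+\epsilon n$ points suffice for rational functions, for every
$\epsilon>0$, in time polynomial in the size of the field, provided that its
characteristic exceeds $k+m$. Thus these codes can be list decoded up to
capacity.

We also show that in small characteristic the number of solutions can be
$2^{n^{\Omega(1)}}$ just beyond Wu's bound, and $2^{n^{1-O(\epsilon)}}$ at
distance $\epsilon$ from capacity.
\end{abstract}
\maketitle

\section{Introduction}
Fitting a function of low degree to data of which a large part is wrong is a
basic problem of algebraic coding theory. It was posed for algebraic functions
by Ar, Lipton, Rubinfeld and Sudan \cite{alrs}. For polynomials it is the list
decoding problem of Reed--Solomon codes. The next case is that of rational
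functions. These form the codes of genus zero in Elkies' nonlinear family
\cite{elk}. Their recovery from erroneous values is studied in computer algebra
(see \cite{agl} and the references there), and it is the main step in Wu's
decoders of Reed--Solomon, BCH and Goppa codes \cite{wu,bhnw}.

For a long time both cases were known to be tractable up to the Johnson radius
$1-\sqrt R$, where $R$ is the rate: polynomials by the algorithm of Guruswami
and Sudan \cite{gs}, and rational functions by its extension in \cite{wu}.
Recently Brakensiek, Chen, Putterman, Zhang and Zheng \cite{bcpzz} introduced
the method of hidden derivatives, which decodes Reed--Solomon codes in large
characteristic up to the capacity $1-R$; see also \cite{jer,hks}. Their theorem
concerns polynomials, and it cannot be applied by guessing the denominator,
which has exponentially many possible values. For rational functions with
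denominators of linear degree, the Johnson radius has to our knowledge remained
the best worst-case guarantee, even for the size of the list.

In this paper we determine the decoding radius of rational function codes in
large characteristic. Theorem~\ref{thm:main} gives a deterministic algorithm
that works up to capacity for every rate, every set of evaluation points, and
every division of the degree between numerator and denominator.

Some condition on the characteristic is necessary. Superpolynomial lists for
Reed--Solomon codes of vanishing rate were found in \cite{bkr}. For constant
rate they were recently found by Zhu \cite{zhu} and by Alrabiah, Goyal and
Guruswami \cite{agg}; the latter paper shows that the Johnson radius is
essentially the threshold for certain full-length codes over extension fields.
For rational functions we construct lists whose {\em logarithm} is a power of
the length. This happens just beyond the Johnson radius
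(Theorem~\ref{thm:johnson}), and the power tends to one as the radius
approaches capacity (Theorem~\ref{thm:near}). We know of no lists of this size
for polynomials at a fixed rate and a fixed gap from capacity.

\subsection{Rational function codes}
Let $\cR(k,m)$ be the set of functions $\phi=f/u$, where $f,u\in\ff_q[x]$,
$u\ne0$, $\deg f\le k$ and $\deg u\le m$. The value
$\phi(\alpha)\in\pp^1(\ff_q)=\ff_q\cup\{\infty\}$ is computed from the reduced
form of $\phi$. Given distinct $\alpha_1,\dots,\alpha_n\in\ff_q$ with $n>k+m$,
the corresponding {\em rational function code} is
$$
 \{(\phi(\alpha_1),\dots,\phi(\alpha_n)):\ \phi\in\cR(k,m)\}.
$$
If $f/u$ and $f'/u'$ take the same value at $\alpha$, then $\alpha$ is a root
of $fu'-f'u$. Hence the distance of the code is at least $n-k-m$. Its rate is
asymptotically $R=(k+m)/n$. The case $m=0$ gives Reed--Solomon codes, and the
case $k=m$ gives punctured versions of the codes of \cite{elk} on the
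projective line.

The {\em agreement} of $\phi$ with a word $y\in\pp^1(\ff_q)^n$ is the number of
$i$ such that $\phi(\alpha_i)=y_i$. The algorithm of \cite{wu,bhnw} finds all
$\phi$ with agreement greater than $\sqrt{(k+m)n}$. Agreement $k+m$ is too small
for any efficient algorithm. Indeed, let $y$ equal $0$ in $j$ positions and
$\infty$ in the others. Choosing $k$ zeros among the former and $m$ poles among
the latter gives $\binom jk\binom{n-j}m$ functions with agreement $k+m$. The sum
of these numbers over $j$ is $\binom{n+1}{k+m+1}$, so for fixed $0<R<1$ one of
them is exponential in $n$.

\subsection{Hidden derivatives}
The Hasse derivatives of a rational function $g$ are defined by
$g(x+T)=\sum_j g^{[j]}(x)T^j$. The order $d$ being fixed, we write
$Jg=(g^{[0]},\dots,g^{[d]})$. For a polynomial $g$, expanding
$g((\alpha+T)-T)$ gives
\begin{equation}\label{eq:taylor}
 g(\alpha)=\sum_{j\ge0}(-T)^j g^{[j]}(\alpha+T).
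\end{equation}
The observation of \cite{bcpzz} is that, by \eqref{eq:taylor}, one value of $g$
imposes a relation on $Jg$ that holds to order $d+1$. This makes it cheap to
interpolate a differential equation satisfied by all the polynomials in the
list. The equation is then solved by Kopparty's method \cite{kop}.

If one substitutes $\phi=f/u$ in this scheme, the derivative $\phi^{[j]}$ has
denominator $u^{j+1}$. Since the order $d$ has to be large, clearing
denominators ruins the degree estimate unless $m$ is a very small fraction
of $n$.

We therefore differentiate $f$ and $u$ separately, which does not raise their
degrees. As in the homogeneous form of Wu's algorithm \cite{bhnw}, a correct
value becomes a linear condition on $(f(\alpha),u(\alpha))$. This leaves two
difficulties. First, the direction of the condition changes from point to
point. We deal with this by making the degrees of $f$ and $u$ equal and using
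an interpolation space invariant under $GL_2$. Second, interpolation yields one
equation for two unknown functions, which by itself does not bound the number
of solutions. But the equation also holds for $(wf,wu)$ whenever $w$ has small
degree, and this allows us to eliminate one of the functions.

\section{Decoding}
We allow several data points to have the same first coordinate.

\begin{theorem}\label{thm:main}
For every $0<\epsilon\le1$ there is a constant
$C=\exp(O(\epsilon^{-1}\log(2/\epsilon)))$ with the following property. Let
$\ff_q$ have characteristic $p>k+m$. Given $n$ distinct points of
$\ff_q\times\pp^1(\ff_q)$, one can find deterministically, in time $q^{C}$, all
$\phi\in\cR(k,m)$ whose graph contains at least
$$
 k+m+\epsilon n
$$
of them. In particular, there are at most $q^C$ such functions.
\end{theorem}

The proof is divided into three lemmas.

\subsection{Interpolation}
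Fix $0<\tau\le1/20$ and put
\begin{equation}\label{eq:par}
 d=\big\lceil(2/\tau)^{6/\tau}\big\rceil,\qquad S=d(d+1),\qquad
 M=\lceil S/\tau\rceil .
\end{equation}
We will use the following consequences of this choice:
\begin{equation}\label{eq:d}
 d^{\tau/(1+\tau)}\ge\frac8{\tau^3},\qquad
 \sum_{j=1}^d\frac1j\le(1+\tau)\ln d,\qquad M+S\le(1+\tau)M.
\end{equation}
Let $F=(F_0,\dots,F_d)$ and $U=(U_0,\dots,U_d)$ be variables. The next lemma is
a version for pairs of polynomials of the interpolation step in \cite{bcpzz}.
The substitution and the use of a weighted simplex of exponents are taken from
that paper and from its exposition \cite{hks}.

\begin{lemma}\label{lem:int}
There is an integer $D\le(2+12\tau)M$, depending only on $\tau$, for which the
following holds. Let $K$ be a field, let $\alpha_1,\dots,\alpha_N\in K$, and
let $\lambda_1,\dots,\lambda_N$ be nonzero linear forms on $K^2$. Then there is
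a nonzero $Q\in K[x,F,U]$, of degree at most $\tau MN$ in $x$ and homogeneous
of degree $D$ in $(F,U)$, such that for all $f,u\in\overline K[x]$ and all $i$,
\begin{equation}\label{eq:mult}
 \lambda_i(f(\alpha_i),u(\alpha_i))=0\quad\Longrightarrow\quad
 (x-\alpha_i)^M\mid Q(x,Jf,Ju).
\end{equation}
The coefficients of $Q$ are found from a linear system of size $O_\tau(N)$.
\end{lemma}

\begin{proof}
Put
$$
 W=\frac{2(1+\tau)^2dM}{\ln d},\qquad b=2(1+\tau)^3M,\qquad
 D=\lceil(1+2\tau)b\rceil .
$$
We have $(1+\tau)^3(1+2\tau)\le1+5.5\tau$ and $\tau M\ge1$, so
$D\le(2+12\tau)M$. Give the variables $F_j$ and $U_j$ weight $j$, and let $\cV$
be the span of the monomials in $(F,U)$ of degree $D$ and weight at most $W$.
We look for $Q$ in the form $\sum_{a\le\tau MN}x^aQ_a$ with $Q_a\in\cV$.

\smallskip
{\em The number of unknowns.} Consider the simplex
$$
 \Sigma(w)=\Big\{(c_j,c_j')_{j=1}^d\in{\mathbb R}_{\ge0}^{2d}:\
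 \sum_{j=1}^d j(c_j+c'_j)\le w\Big\}.
$$
Its volume is $V(w)=w^{2d}/((2d)!\,(d!)^2)$. For a uniformly random point of
$\Sigma(W)$, both $c_j$ and $c'_j$ have mean $W/((2d+1)j)$. By \eqref{eq:d}, the
sum of all the coordinates has mean at most $(1+\tau)(W/d)\ln d=b$. By Markov's
inequality, this sum is at most $(1+\tau)b$ on a subset of volume at least
$\tau V(W)/(1+\tau)$. Rounding the coordinates down, we obtain at least as many
integer points of $\Sigma(W)$ with coordinate sum at most $(1+\tau)b$.

Each of these points gives a monomial in the variables of positive weight,
which can be completed to degree $D$ by powers of $F_0$ and $U_0$ in at least
$\tau b$ ways. Hence
$$
 \dim\cV\ge\frac{\tau^2b}{1+\tau}V(W)\ge2\tau^2MV(W),
$$
and the number of unknown coefficients of $Q$ exceeds
\begin{equation}\label{eq:unk}
 2\tau^3M^2V(W)\,N.
\end{equation}

\smallskip
{\em The conditions at one point.} Let $(\alpha,\lambda)=(\alpha_i,\lambda_i)$.
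Complete $\lambda$ to a basis $\lambda,\lambda'$ of the linear forms on $K^2$
and put
$$
 G_j=\lambda(F_j,U_j),\qquad H_j=\lambda'(F_j,U_j),\qquad j=0,\dots,d.
$$
This change of variables preserves degree and weight. Thus $\cV$ is also the
span of the monomials in $(G,H)$ of degree $D$ and weight at most $W$. Write $Q$
in the new variables and substitute
\begin{equation}\label{eq:sub}
 x=\alpha+T,\qquad G_0=T^{d+1}E-\sum_{j=1}^d(-T)^jG_j,
\end{equation}
where $E$ is one more variable. We require that the result be divisible by
$T^M$ in $K[T,E,G_1,\dots,G_d,H_0,\dots,H_d]$.

This requirement implies \eqref{eq:mult}. Indeed, let $g=\lambda(f,u)$ and
$h=\lambda'(f,u)$, and suppose that $g(\alpha)=0$. By \eqref{eq:taylor}, the
second equality in \eqref{eq:sub} holds for $G_j=g^{[j]}(\alpha+T)$ and some
$E\in\overline K[T]$. Substituting these values together with
$H_j=h^{[j]}(\alpha+T)$ turns the result into $Q(x,Jf,Ju)$ evaluated at
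$x=\alpha+T$.

\smallskip
{\em The number of conditions.} There is one linear condition for each monomial
$$
 T^aE^eH_0^{c_0'}\prod_{j=1}^dG_j^{c_j}H_j^{c'_j},\qquad a<M,
$$
that can appear after the substitution. Every factor $E$ produced by
\eqref{eq:sub} comes with $T^{d+1}$, and every factor $G_j$ with $T^j$.
Therefore $e<M/(d+1)$, which leaves at most $2M/d$ values of $e$, and
$(c_j,c'_j)_{j=1}^d\in\Sigma(W+M)$. The exponent $c'_0$ is determined by the
others, because the total degree in $E,G,H$ equals $D$.

The unit cubes placed at the integer points of $\Sigma(W+M)$ are disjoint and
lie in $\Sigma(W+M+S)$. By \eqref{eq:d},
$$
 \frac{V(W+M+S)}{V(W)}\le\exp\Big(\frac{2d(M+S)}W\Big)\le d^{1/(1+\tau)}.
$$
So the number of conditions at one point is at most
$$
 M\cdot\frac{2M}d\cdot d^{1/(1+\tau)}V(W)\le\frac{\tau^3}4M^2V(W).
$$
Comparing with \eqref{eq:unk}, we see that the homogeneous system formed by the
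conditions at all $N$ points has a nonzero solution.
\end{proof}

\subsection{Removing the common factor}
The polynomials $A_1,A_2$ in the next lemma will serve to make the degrees of
the numerator and the denominator equal. Let $Y=(Y_0,\dots,Y_d)$.

\begin{lemma}\label{lem:elim}
Let $Q\in K[x,F,U]$ be nonzero and homogeneous of degree $D$ in $(F,U)$, and let
$A_1,A_2\in K[x]$ be nonzero and of degree at most $a$. One can compute a
nonzero $P\in K[x,Y]$, of degree at most $D$ in $Y$ and at most $\deg_xQ+Da$ in
$x$, with the following property. If $f,u\in K[x]$, $u\ne0$, and
\begin{equation}\label{eq:allw}
 Q\big(x,J(wA_1f),J(wA_2u)\big)=0\quad
 \text{for all }w\in\overline K[x]\text{ with }\deg w\le d,
\end{equation}
then $P(x,J(f/u))=0$.
\end{lemma}

\begin{proof}
Let $Z=(Z_0,\dots,Z_d)$ be new variables. Identify a tuple such as $Y$ with the
series $Y(T)=\sum_jY_jT^j$ taken modulo $T^{d+1}$. Define
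$\widetilde P(x,Y,Z)$ by substituting into $Q$
\begin{equation}\label{eq:bir}
 F(T)=A_1(x+T)Y(T)Z(T),\qquad U(T)=A_2(x+T)Z(T).
\end{equation}
Over $K(x)$ these equations can be solved for $Z$ and $Y$ whenever $U_0\ne0$.
Thus the map $(Y,Z)\mapsto(F,U)$ is dominant, and $\widetilde P\ne0$. Regard
$\widetilde P$ as a polynomial in $Z$, and let $P$ be any of its nonzero
coefficients. The degree bounds follow from \eqref{eq:bir}.

Let $\phi=f/u$. By the product rule, \eqref{eq:allw} says that
\begin{equation}\label{eq:z}
 \widetilde P(x,J\phi,J(uw))=0
\end{equation}
for all $w=\sum_{i=0}^dc_ix^i$ with $c_i\in\overline K$. Since $\overline K$ is
infinite, \eqref{eq:z} is an identity in the indeterminates $c_0,\dots,c_d$.
The map $c\mapsto Jw$ is given by a triangular matrix over $K(x)$ with ones on
the diagonal, and the map $Jw\mapsto J(uw)$ by a triangular matrix with $u$ on
the diagonal. Both are invertible. It follows that $\widetilde P(x,J\phi,Z)$ is
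the zero polynomial in $Z$, and in particular $P(x,J\phi)=0$.
\end{proof}

\subsection{Solving the equation}
The following is Kopparty's power series method \cite{kop}, completed by a
Pad\'e approximation. It is the only place where the characteristic matters.

\begin{lemma}\label{lem:solve}
Let $K$ be a finite extension of $\ff_q$ of characteristic $p>\max(D,k+m)$. Let
$P\in K[x,Y]$ be nonzero, of degree at most $D$ in $Y$ and at most $\Delta$ in
$x$. Then all $\phi\in\cR(k,m)$ with $P(x,J\phi)=0$ can be found in time
$\big(|K|(\Delta+1)(k+m+1)dD\big)^{O(d)}$.
\end{lemma}

\begin{proof}
Put $P_0=P$. If $P_i$ depends on $Y$, let $r_i$ be the largest index of a
variable $Y_j$ that occurs in it, and put $P_{i+1}=\partial P_i/\partial Y_{r_i}$.
Since $p>D$, all these polynomials are nonzero. After at most $D$ steps we reach
a nonzero polynomial in $x$ alone. Hence for every solution $\phi=f/u$ there is
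an $i$ such that
$$
 P_i(x,J\phi)=0,\qquad P_{i+1}(x,J\phi)\ne0.
$$
Write $r=r_i$. The function $u^{j+1}\phi^{[j]}$ is a polynomial of degree at most
$k+jm$. So $u^{(d+1)D}P_{i+1}(x,J\phi)$ is a nonzero polynomial of degree at
most $\Delta'=\Delta+(d+1)D(k+m)$. Let $K'$ be the smallest extension of $K$
with more than $\Delta'+m$ elements. There is a $\beta\in K'$ at which neither
$u$ nor $P_{i+1}(x,J\phi)$ vanishes.

Write $\phi(\beta+T)=\sum_sa_sT^s$, so that
$\phi^{[j]}(\beta+T)=\sum_s\binom sja_sT^{s-j}$. For $t\ge1$ the coefficient of
$T^t$ in $P_i(\beta+T,J\phi(\beta+T))$ has the form
$$
 \binom{t+r}r\,P_{i+1}(\beta,a_0,\dots,a_r)\,a_{t+r}
 +(\text{a polynomial in }a_0,\dots,a_{t+r-1}).
$$
This coefficient is zero, while the factor of $a_{t+r}$ is nonzero as long as
$t+r\le k+m<p$. Thus $i,\beta,a_0,\dots,a_r$ determine $a_0,\dots,a_{k+m}$.

Now find a nonzero solution $(f',u')$ of the linear system
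$$
 f'\equiv u'\sum_{s\le k+m}a_s(x-\beta)^s\pmod{(x-\beta)^{k+m+1}},\qquad
 \deg f'\le k,\quad\deg u'\le m.
$$
One solution is $(f,u)$. For any solution, $f'u-fu'$ has degree at most $k+m$
and is divisible by the modulus, so $f'/u'=\phi$. The algorithm tries all the at
most $D|K'|^{d+2}$ choices of $i,\beta,a_0,\dots,a_r$ and keeps the results that
belong to $\cR(k,m)$ and satisfy the equation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\tau=\epsilon/20$, and let $d,M,D$ be as above. A graph contains at most
$\min(n,q)$ of the points, so we may assume that $k+m<\min(n,q)$. If
$n\le10d/\epsilon$ or $p\le D$, then $k+m\le\max(10d/\epsilon,D)$, and we search
through all of $\cR(k,m)$. Suppose that neither is the case.

Let $K=\ff_{q^2}$ and $h=\max(k,m)$. Choose $|k-m|$ distinct elements
$\beta\in K\setminus\ff_q$, and let $B$ be the monic polynomial with these
roots. Put $(A_1,A_2)=(1,B)$ if $k\ge m$ and $(A_1,A_2)=(B,1)$ otherwise. With a
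data point $(\alpha,y)$, where $y=(y':y'')$ in homogeneous coordinates,
associate the nonzero linear form
$$
 \lambda(v_1,v_2)=y''A_2(\alpha)v_1-y'A_1(\alpha)v_2 .
$$
With each root $\beta$ of $B$ associate the form $v_2$ if $k\ge m$ and the form
$v_1$ otherwise. This gives $N=n+|k-m|\le2n$ pairs consisting of an element of
$K$ and a linear form. Let $Q$ be the polynomial provided for them by
Lemma~\ref{lem:int}.

Let $\phi=f/u\in\cR(k,m)$ be in reduced form, and suppose that its graph contains
at least $k+m+\epsilon n$ data points. Let $w\in\overline K[x]$ have degree at
most $d$. The pair $(wA_1f,wA_2u)$ is annihilated by the associated form at each
of these points and at each root of $B$. Altogether this happens at no fewer
than
$$
 k+m+|k-m|+\epsilon n=2h+\epsilon n
$$
distinct elements of $K$. By \eqref{eq:mult}, each of them is a root of
multiplicity at least $M$ of $Q(x,J(wA_1f),J(wA_2u))$. Both members of the pair,
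and all their derivatives, have degree at most $h+d$. So the degree of this
polynomial is at most
$$
 2\tau Mn+(2+12\tau)M(h+d)\le M(2h+14\tau n+3d)<M(2h+\epsilon n),
$$
where we used $h\le n$, $14\tau=0.7\epsilon$ and $3d<0.3\epsilon n$. Therefore
the polynomial is zero, which is \eqref{eq:allw}.

Lemma~\ref{lem:elim} now gives one nonzero polynomial $P$, computed from the
data alone, such that $P(x,J\phi)=0$ for every function we are looking for. Its
degree in $x$ is $O(Mn)$. We solve this equation by Lemma~\ref{lem:solve} and
discard the solutions that pass through too few points.

Since $n\le q(q+1)$ and $\dim\cV\le(D+1)^{2d+2}$, every step, including the
exhaustive search of the first paragraph, takes time $q^{O(d^2/\epsilon)}$. The
bound on $C$ follows from \eqref{eq:par}. \qed

\begin{corollary}\label{cor:codes}
Let $\epsilon>0$ and $L\ge1$ be fixed. Consider rational function codes of
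length $n$ over fields of size $q\le n^{O(1)}$ and characteristic greater than
$k+m$, and put $R=(k+m)/n$. These codes can be list decoded in polynomial time
from a fraction $1-R-\epsilon$ of errors. The same holds if the decoder is given
$L$ candidate values for each position, and an error means that none of them is
correct.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the at most $Ln$ given points, with $\epsilon/L$
in place of $\epsilon$.
\end{proof}

{\em Example.} Let $q$ be prime, $n=q$, and $k=m=\lfloor n/8\rfloor$.
Asymptotically, unique decoding corrects a fraction $3/8$ of errors and Wu's
algorithm a fraction $1/2$. Corollary~\ref{cor:codes} corrects any fixed
fraction below $3/4$, and at $3/4$ the list can be exponentially large. As in
\cite{bcpzz}, the exponent of the running time is far too large for practical
use.

\section{Lists in small characteristic}
Both constructions in this section use polynomials that take values in a small
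subfield, that is, words of extended BCH codes. Such words were used by
Guruswami and Rudra \cite{gr} to limit the list recovery of Reed--Solomon codes.
The particular spaces below also occur in the study of polynomials with minimal
value sets \cite{bc}.

Let $\ell$ be a prime power. For $I\subseteq\zz/t\zz$ put
$e(I)=\sum_{i\in I}\ell^i$, where the residues are represented by
$0,\dots,t-1$. Given a family $\cB$ of such subsets that is closed under the
shift $I\mapsto I+1$, define
$$
 \cM(\cB)=\Big\{\sum_{I\in\cB}c_Ix^{e(I)}:\ c_I\in\ff_{\ell^t},\
 c_{I+1}=c_I^\ell\Big\}.
$$

\begin{lemma}\label{lem:space}
The set $\cM(\cB)$ is an $\ff_\ell$-linear space of dimension $|\cB|$. Its
elements have degree less than $\ell^t$ and map $\ff_{\ell^t}$ into $\ff_\ell$.
\end{lemma}

\begin{proof}
On a shift orbit of size $o$, the coefficients are determined by one of them,
which is an arbitrary element of $\ff_{\ell^o}\subseteq\ff_{\ell^t}$. This gives
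the dimension. We have $e(I)<\ell^t$ and
$(\alpha^{e(I)})^\ell=\alpha^{e(I+1)}$ for $\alpha\in\ff_{\ell^t}$. Hence
$g(\alpha)^\ell=g(\alpha)$ for all $g\in\cM(\cB)$.
\end{proof}

\subsection{At the Johnson radius}
For $R=\ell^{-2}$ the Johnson bound corresponds to agreement $n/\ell$. The next
theorem shows that the bound of \cite{wu} cannot be improved at these rates even
if one allows time $2^{n^{o(1)}}$.

\begin{theorem}\label{thm:johnson}
Let $\ell$ be a prime power, let $0<\epsilon\le\ell^{-4}$, and put
$c=1/(2\log_2(1/\epsilon))$. Let $n=\ell^t$ be sufficiently large, take all of
$\ff_n$ as the evaluation set, and let $y_\alpha=\alpha^{n/\ell}$. Then at least
$2^{n^c}$ functions $f/u$ with
$$
 \deg f\le(\ell^{-2}+\epsilon)n,\qquad\deg u\le\epsilon n
$$
have agreement at least $(\ell^{-1}-\epsilon)n$ with $y$.
\end{theorem}

\begin{proof}
Let $s$ be the least integer with $\ell^{1-s}\le\epsilon$, and put
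$\eta=\ell^{-s}$. Then $s\ge5$ and $\ell^s<\ell^2/\epsilon\le\epsilon^{-3/2}$.
Let $\cB$ consist of the sets in which any two distinct elements are at cyclic
distance at least $s$. It contains $\{1\}$ and all the subsets of
$\{0,s,\dots,(\lfloor t/s\rfloor-1)s\}$. Hence, for large $n$,
\begin{equation}\label{eq:dim}
 |\cB|-1\ge2^{\lfloor t/s\rfloor}\ge\tfrac12n^{1/(s\log_2\ell)}\ge n^c.
\end{equation}

Let $g\in\cM(\cB)$ be nonconstant. Separating the sets $I$ that contain $t-1$
from the rest, write
$$
 g=u\,x^{n/\ell}-f.
$$
Here $u\ne0$, since every nonempty set has a shift that contains $t-1$. The
exponents in $u$ are at most
$\ell^{t-1-s}(1+\ell^{-s}+\ell^{-2s}+\cdots)\le\eta n$. In the same way, the
exponents in $f$ are at most $(\ell^{-2}+\eta)n$. In particular,
$\deg g\le(\ell^{-1}+\eta)n$.

Each of the $\ell-1$ nonzero values of $g$ on $\ff_n$ is taken at most $\deg g$
times. So $g$ has at least $(\ell^{-1}-(\ell-1)\eta)n$ zeros in $\ff_n$, and at
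least $(\ell^{-1}-\ell\eta)n$ of them are not zeros of $u$. At each of these
points $f/u$ equals $\alpha^{n/\ell}$. Since $\ell\eta\le\epsilon$, this is the
required agreement.

It remains to count the distinct functions $f/u=x^{n/\ell}-g/u$. If $g$ and $g'$
give the same function, then $gu'=g'u$, so $g$ and $g'$ have at least
$(\ell^{-1}-\ell\eta)n$ common zeros in $\ff_n$. Suppose that they are linearly
independent over $\ff_\ell$, and let $z$ be the number of their common zeros in
$\ff_n$. Up to scalars they have $\ell+1$ nonzero linear combinations. A common
zero is a zero of all of these, and any other point of $\ff_n$ is a zero of
exactly one. Therefore
$$
 n+\ell z\le(\ell+1)(\ell^{-1}+\eta)n,
$$
and $z\le(\ell^{-2}+2\eta)n$. This is a contradiction, because
$(\ell+2)\eta\le2\ell^{-4}<\ell^{-1}-\ell^{-2}$. Thus the number of functions is
at least $(\ell^{|\cB|}-\ell)/(\ell-1)\ge2^{|\cB|-1}$, and \eqref{eq:dim}
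completes the proof.
\end{proof}

\subsection{Near capacity}
Closer to capacity, and in characteristic two, the lists are almost exponential
for all positive relative degrees. We use the splitting of an error locator into
its even and odd parts, familiar from Patterson's decoding of binary Goppa codes
\cite{pat}.

\begin{theorem}\label{thm:near}
Let $\kappa,\mu>0$ satisfy $\kappa+\mu<1$. Put
$\rho=\min(\kappa,\mu,1-\kappa-\mu)$, and let $0<\epsilon<\rho/32$. For all
sufficiently large $n$ there are a field of characteristic two and size at most
$n^2$, a set of $n$ evaluation points in it, and a word $y$ with the following
property. With $k=\lfloor\kappa n\rfloor$ and $m=\lfloor\mu n\rfloor$, at least
$$
 2^{\,n^{1-32\epsilon/\rho}}
$$
functions in $\cR(k,m)$ have agreement at least $k+m+\epsilon n$ with $y$.
\end{theorem}

\begin{proof}
Choose $n_0=2^t$ with $\rho n/2<n_0\le\rho n$. Let $s$ be the largest integer
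with $2^{-s}\rho\ge8\epsilon$, so that $s\ge2$ and
\begin{equation}\label{eq:s}
 2^{1-s}<32\epsilon/\rho .
\end{equation}
Put $\gamma=2^{-s}n_0$, and note that $\gamma>4\epsilon n$.

Take $\ell=2$, and let $\cB$ consist of the subsets of $\zz/t\zz$ that do not
contain $s$ cyclically consecutive elements. For a uniformly random subset this
is an intersection of $t$ decreasing events, each of probability $1-2^{-s}$. By
Harris' inequality \cite{har}, the probability of an intersection of decreasing
events is at least the product of their probabilities. Hence
\begin{equation}\label{eq:dim2}
 |\cB|\ge2^t(1-2^{-s})^t\ge n_0^{1-2^{1-s}}.
\end{equation}
No set in $\cB$ contains all of $t-s,\dots,t-1$, so every $g\in\cM(\cB)$ has
degree less than $n_0-\gamma$.

By Lemma~\ref{lem:space}, a nonzero $g\in\cM(\cB)$ is the indicator function of
a nonempty set $A\subseteq\ff_{n_0}$, and distinct $g$ give distinct sets. Fix a
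number $w$ such that at least $(2^{|\cB|}-1)/n_0$ of these sets have size $w$,
and consider only those sets. For any set $X$ write
$\Pi_X=\prod_{\alpha\in X}(x-\alpha)$. Comparing partial fractions gives
$$
 \frac{\Pi_A'}{\Pi_A}=\sum_{\alpha\in A}\frac1{x-\alpha}=\frac g{x^{n_0}-x},
$$
where the prime denotes the derivative. Thus $0\le\deg\Pi'_A<w-\gamma$. Write
$\Pi_A=f^2+xu^2$ with $f,u\in\ff_{n_0}[x]$. Then $u^2=\Pi'_A$, and so
$$
 \deg f\le k_0:=\lfloor w/2\rfloor,\qquad
 \deg u\le m_0:=\lfloor(w-\gamma)/2\rfloor,\qquad k_0+m_0\le w-\gamma/2.
$$
Since $\Pi_A$ is squarefree and $w>1$, we have $f\ne0$, and $u$ has no zeros in
$A$. It follows that $\phi_A=f/u$ equals $\sqrt\alpha$ at every $\alpha\in A$.
The functions $\phi_A$ are distinct, because $\phi_A^2+x=\Pi_A/\Pi_A'$ is in
lowest terms.

We now raise the degrees to $k$ and $m$, working in the field with $n_0^2$
elements. For large $n$ this field has at least $n$ elements, and $k_0\le k$,
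$m_0\le m$. Choose uniformly at random disjoint sets $X_0,X_\infty$ outside
$\ff_{n_0}$, of sizes $k-k_0$ and $m-m_0$. For a given $A$, the expected number
of zeros of $fu$ in $X_0\cup X_\infty$ is at most
$nn_0/(n_0^2-n_0)\le4/\rho$. By Markov's inequality and averaging, we can fix
$X_0$ and $X_\infty$ so that this number is at most $8/\rho$ for at least half of
the sets $A$.

The set $\ff_{n_0}\cup X_0\cup X_\infty$ has at most $n_0+k+m\le n$ elements;
complete it arbitrarily to an evaluation set of size $n$. Put
$\psi=\Pi_{X_0}/\Pi_{X_\infty}$. Let $y$ equal $\psi(\alpha)\sqrt\alpha$ on
$\ff_{n_0}$, equal $0$ on $X_0$ and $\infty$ on $X_\infty$, and be arbitrary
elsewhere. For each of the sets $A$ just selected, the function $\psi\phi_A$
belongs to $\cR(k,m)$, and its agreement with $y$ is at least
$$
 w+(k-k_0)+(m-m_0)-\frac8\rho\ge k+m+\frac\gamma2-\frac8\rho\ge k+m+\epsilon n
$$
when $n$ is large. There are at least $(2^{|\cB|}-1)/(2n_0)$ such functions. The
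theorem follows from \eqref{eq:dim2} and the strict inequality \eqref{eq:s}.
\end{proof}

\medskip
How much of this extends further? Our bound on the list size depends on $q$. For
polynomials this dependence was removed by Jeronimo \cite{jer}, and we have not
attempted the same here. The lists of this section consist of functions with
many different denominators, so they do not decide whether Reed--Solomon codes
have lists of size $2^{n^{\Omega(1)}}$ at a fixed gap from capacity. Finally,
Theorem~\ref{thm:main} treats the curves $u(x)Y=f(x)$, which are linear in $Y$.
For curves of higher degree in $Y$ there are three or more unknown polynomials,
and removing a common factor no longer leaves an equation in a single function.
That case of the problem of \cite{alrs} is not settled by our argument.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{agl}
M.~Abbondati, E.~Guerrini, and R.~Lebreton, ``Simultaneous rational function
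codes: improved analysis beyond half the minimum distance with multiplicities
and poles,'' arXiv:2508.05284, 2025.

\bibitem{agg}
O.~Alrabiah, R.~Goyal, and V.~Guruswami, ``Combinatorial limitations of
list-decoding Reed--Solomon codes,'' arXiv:2611.07607, 2026.

\bibitem{alrs}
S.~Ar, R.~J. Lipton, R.~Rubinfeld, and M.~Sudan, ``Reconstructing algebraic
functions from mixed data,'' {\em SIAM J. Comput.}, vol.~28, no.~2,
pp.~487--510, 1998.

\bibitem{bhnw}
P.~Beelen, T.~H{\o}holdt, J.~S.~R. Nielsen, and Y.~Wu, ``On
rational interpolation-based list-decoding and list-decoding binary Goppa
codes,'' {\em IEEE Trans. Inform. Theory}, vol.~59, no.~6, pp.~3269--3281, 2013.

\bibitem{bkr}
E.~Ben-Sasson, S.~Kopparty, and J.~Radhakrishnan, ``Subspace polynomials and
limits to list decoding of Reed--Solomon codes,'' {\em IEEE Trans. Inform.
Theory}, vol.~56, no.~1, pp.~113--120, 2010.

\bibitem{bc}
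H.~Borges and R.~Concei\c{c}\~ao, ``On the characterization of minimal value set
polynomials,'' {\em J. Number Theory}, vol.~133, pp.~2021--2035, 2013.

\bibitem{bcpzz}
J.~Brakensiek, Y.~Chen, A.~Putterman, Z.~Zhang, and K.~Z. Zheng, ``Algorithmic
list decoding of Reed--Solomon codes up to capacity,'' arXiv:2609.08005, 2026.

\bibitem{elk}
N.~D. Elkies, ``Excellent nonlinear codes from modular curves,'' {\em Proc. 33rd
ACM Symposium on Theory of Computing}, pp.~200--208, 2001.

\bibitem{gr}
V.~Guruswami and A.~Rudra, ``Limits to list decoding Reed--Solomon codes,''
{\em IEEE Trans. Inform. Theory}, vol.~52, no.~8, pp.~3642--3649, 2006.

\bibitem{gs}
V.~Guruswami and M.~Sudan, ``Improved decoding of Reed--Solomon and
algebraic-geometry codes,'' {\em IEEE Trans. Inform. Theory}, vol.~45, no.~6,
pp.~1757--1767, 1999.

\bibitem{har}
T.~E. Harris, ``A lower bound for the critical probability in a certain
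percolation process,'' {\em Proc. Cambridge Philos. Soc.}, vol.~56,
pp.~13--20, 1960.

\bibitem{hks}
P.~Harsha, M.~Kumar, and R.~Saptharishi, ``Reed--Solomon codes at capacity:
algorithmic list-decoding and proximity gaps,'' arXiv:2610.08610, 2026.

\bibitem{jer}
F.~G. Jeronimo, ``Algorithmic list decoding at capacity and optimal proximity
gaps for Reed--Solomon codes,'' arXiv:2609.05870, 2026.

\bibitem{kop}
S.~Kopparty, ``List-decoding multiplicity codes,'' {\em Theory of Computing},
vol.~11, pp.~149--182, 2015.

\bibitem{pat}
N.~J. Patterson, ``The algebraic decoding of Goppa codes,'' {\em IEEE Trans.
Inform. Theory}, vol.~21, no.~2, pp.~203--207, 1975.

\bibitem{wu}
Y.~Wu, ``New list decoding algorithms for Reed--Solomon and BCH codes,''
{\em IEEE Trans. Inform. Theory}, vol.~54, no.~8, pp.~3611--3630, 2008.

\bibitem{zhu}
M.~Zhu, ``Superpolynomial lists for Reed--Solomon codes over binary extension
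fields,'' arXiv:2610.15815, 2026.

\end{thebibliography}
}
\end{document}
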